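# Cocycle superrigidity for coinduced actions by random swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Drimbe's cocycle superrigidity theorems for coinduced actions. It covers the relative property (T) case and the product case, all $\mathcal U_{fin}$ targets, and noncommutative bases and coefficients. The deformation swaps a random set of coordinates between two copies of the action. One elementary inequality supplies all the weak mixing and spectral gap that is needed, and Jensen's inequality replaces the usual iteration along the deformation.

## 1. Introduction

### The theorems

Throughout, $\Gamma$ is a countable group. Let $\Lambda<\Gamma$, and let $\Lambda\curvearrowright X_0$ be a probability measure preserving action on a standard probability space. Given a section $r:\Gamma/\Lambda\to\Gamma$, the *coinduced action* on $X=X_0^{\Gamma/\Lambda}$ is
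$$(gx)_{gi}=\big(r(gi)^{-1}g\,r(i)\big)\,x_i .$$

We use the following definitions, as in [Dr].

- A subgroup $H<\Gamma$ has *relative property (T)* if, for every $\varepsilon>0$, there are a finite $K\subset\Gamma$ and $\delta>0$ such that every $(K,\delta)$-invariant unit vector in a unitary representation of $\Gamma$ is within $\varepsilon$ of an $H$-invariant vector.
- An infinite subgroup $H$ is *w-normal* if there is an increasing chain of subgroups $(H_\alpha)$, indexed by ordinals and going from $H_0=H$ to $\Gamma$, with $\bigcup_{\alpha'<\alpha}H_{\alpha'}$ normal in $H_\alpha$ for every $\alpha>0$.
- $\mathcal U_{fin}$ is the class of Polish groups that are closed subgroups of unitary groups of II$_1$ factors.

**Theorem 1** (Drimbe [Dr, Theorems A and B]). *Let $H<\Gamma$ be a subgroup with no finite index subgroup contained in a conjugate of $\Lambda$. Assume one of the following.*

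*(A) $H<\Gamma$ has relative property (T).*

*(B) $\Lambda$ is amenable, and $H$ commutes with a nonamenable subgroup $H'<\Gamma$.*

*Let $c:\Gamma\times X\to G$ be a measurable cocycle for the coinduced action, with $G\in\mathcal U_{fin}$. Then $c$ is cohomologous to a homomorphism on $H$ in case (A), and on $HH'$ in case (B). In both cases, if $H$ is w-normal, then $c$ is cohomologous to a homomorphism on $\Gamma$.*

We deduce this from a von Neumann algebra statement, which also contains Drimbe's more general versions [Dr, Theorems 3.1 and 4.1].

All von Neumann algebras carry a faithful normal tracial state $\tau$, and $\otimes$ is the von Neumann tensor product. All actions preserve the trace and are denoted by $\sigma$. Tensor products carry the diagonal action. A *cocycle* is a family of unitaries with $w_{gk}=w_g\sigma_g(w_k)$.

Let $\Gamma$ act on a countable set $I$. Following [KV], an action on $A^I=\bigotimes_{i\in I}A_i$, where each $A_i$ is a copy of $A$, is *built over $I$* if $\sigma_g(A_i)=A_{gi}$ for all $g,i$. Coinduced actions are built over $\Gamma/\Lambda$.

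**Theorem 2.** *Let $\Gamma\curvearrowright P=A^I$ be built over $I$, let $\Gamma\curvearrowright N$ be any action, and put $M=N\otimes P$. Let $H<\Gamma$ have only infinite orbits on $I$. Assume one of the following.*

*(a) $H<\Gamma$ has relative property (T).*

*(b) $H$ commutes with a subgroup $H'<\Gamma$ that has no almost invariant unit vectors in $\ell^2(I)$.*

*Then for every cocycle $w:\Gamma\to\mathcal U(M)$ there is $u\in\mathcal U(M)$ such that the subgroup*
$$L=\{g\in\Gamma: u^*w_g\sigma_g(u)\in N\}$$
*contains $H$ and its normalizer. If $H$ is w-normal, then $L=\Gamma$.*

### Previous work

Popa proved cocycle superrigidity for s-malleable actions, including Bernoulli actions, under property (T) in [P1] and under spectral gap in [P2]. Furman [Fu] and Vaes [Va] gave accounts of the property (T) case. Furman's is a short ergodic-theoretic proof for malleable actions.

Drimbe [Dr] reached coinduced actions by running Popa's argument with Ioana's deformation [Io] of $(A*L\mathbb Z)^I$. The version for property (T) groups and actions built over $I$ is recorded in [CIOS, Theorem 3.6], as a consequence of results in [Dr] and [VV]. Recently Novac and Vaes [NV, Section 6] unified the variants of Popa's theorem through an abstract property that complements s-malleability and rigidity. As they note, these variants all follow the proof scheme of [P1, P2].

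### What is new

The contribution of this paper is the proof. It keeps Popa's principle of playing a deformation against rigidity, and removes most of the machinery.

1. **The deformation is a random swap.** It lives on a plain tensor product $M\otimes B$, where $B$ is again built over $I$. There are no free products or crossed products.
2. **One inequality gives both weak mixing and spectral gap.** Because of item 1, Lemma 3 applies at every stage. It replaces the coset covering, fixed point and weak mixing results [Dr, 2.7, 2.9, 2.10, 2.14], as well as the weak containment computation [Dr, 4.3–4.6].
3. **A single average gives a unitary intertwiner.** Jensen's inequality passes from small times directly to time $1/2$, and shows that the averaged intertwiner has full support. There is no iteration along the deformation, no perturbation lemma for cocycles, and no patching of local cocycles.
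4. **The cocycle is untwisted by factoring that unitary.** This replaces Popa's criterion [P1, Proposition 3.2], which [Dr] imports and then supplements in [Dr, 2.13, 2.15].

No result from the papers above is used. Apart from the definitions, we need only basic facts such as polar decomposition and the existence of a vector of minimal norm in a closed convex set.

Several ideas are borrowed. The use of rigidity in Step 1, the reflection in Step 3, the normalizer argument in Step 5 and the passage to closed subgroups in Section 5 go back to Popa [P1, P2]. The extra copy in Step 4 follows the idea of Furman's treatment of the commutative case [Fu]. Random resampling is standard in the study of noise sensitivity [BKS], and the noise operator in (3) below also arises from Ioana's deformation. The decomposition in Section 2 is Hoeffding's [Ho]. For scalar functions, the numbers $f_x(i)^2$ defined there are the Shapley values studied in [Ow].

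## 2. One inequality

From now on, $H<\Gamma$ has only infinite orbits on $I$. For families of unitaries $a=(a_h)_{h\in H}$ and $b=(b_h)_{h\in H}$ in an algebra with a $\Gamma$-action, write
$$\operatorname{Int}(a,b)=\{x:\ a_h\sigma_h(x)=xb_h\text{ for all }h\in H\}.$$
The definition gives at once
$$x\in\operatorname{Int}(a,b),\quad y\in\operatorname{Int}(a',b)\quad\Longrightarrow\quad xy^*\in\operatorname{Int}(a,a').\tag{1}$$

Let $\Gamma\curvearrowright Q$ be any action, and let $\Gamma\curvearrowright D^I$ be built over $I$. There is an orthogonal decomposition
$$L^2(Q\otimes D^I)=\bigoplus_{F\subset I\text{ finite}}L^2(Q)\otimes\bigotimes_{i\in F}\big(L^2(D_i)\ominus\mathbb C1\big).$$
Write $x=\sum_Fx_F$ accordingly, so that $x_\emptyset$ is the conditional expectation $E_Q(x)$. Each summand is a $Q$-bimodule, and $\sigma_g$ carries the summand indexed by $F$ onto the one indexed by $gF$. Define a function on $I$ by
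$$f_x(i)=\Big(\sum_{F\ni i}\frac{\|x_F\|_2^2}{|F|}\Big)^{1/2}.$$
The group acts on $\ell^2(I)$ by $(gf)(i)=f(g^{-1}i)$.

**Lemma 3.** *Let $x\in Q\otimes D^I$.*

*(i) We have $\|f_x\|_{\ell^2}=\|x-E_Q(x)\|_2$. For all $g\in\Gamma$ and $a,b\in\mathcal U(Q)$,*
$$\|gf_x-f_x\|_{\ell^2}\le\|a\sigma_g(x)-xb\|_2 .$$

*(ii) If $x\in\operatorname{Int}(a,b)$ for two families $a,b$ of unitaries in $Q$, then $x\in Q$.*

*Proof.* Summing $f_x(i)^2$ over $i$ gives $\sum_{F\ne\emptyset}\|x_F\|_2^2$, which is the first claim. For each $i$, the map $x\mapsto f_x(i)$ is a seminorm. Therefore
$$\|f_y-f_z\|_{\ell^2}\le\|f_{y-z}\|_{\ell^2}\le\|y-z\|_2 .$$
Take $y=a\sigma_g(x)$ and $z=xb$. Then $f_y=gf_x$ and $f_z=f_x$, which proves (i).

In (ii), part (i) shows that $f_x\in\ell^2(I)$ is constant on $H$-orbits. These are infinite, so $f_x=0$ and $x=E_Q(x)$. ∎

## 3. The random swap

Let $M=N\otimes P$ be as in Theorem 2. Let $P'$ be a second copy of $P$ with the same action, and let $\Gamma$ act on $[0,1]^I$, with product Lebesgue measure, by permuting coordinates. Put
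$$B=P'\otimes L^\infty([0,1]^I),\qquad \widetilde M=M\otimes B=N\otimes\big(A\otimes A\otimes L^\infty[0,1]\big)^I .$$
The action on $B=(A\otimes L^\infty[0,1])^I$ is built over $I$.

Each site $i$ now carries two copies of $A$ and a uniform random label $s_i\in[0,1]$. Let $\theta_t$ swap the two copies at the sites where $s_i\le t$. Formally, $\theta_t$ is the trace preserving automorphism of $\widetilde M$ that is the identity on $N$ and acts at each site by
$$a\otimes a'\otimes f\ \longmapsto\ a'\otimes a\otimes f1_{[0,t]}\;+\;a\otimes a'\otimes f1_{(t,1]} .\tag{2}$$
The automorphism $\sigma_g$ maps site $i$ to site $gi$ by a map $\alpha\otimes\alpha\otimes\mathrm{id}$, where $\alpha\in\operatorname{Aut}(A,\tau)$ depends on $g$ and $i$. Such a map commutes with (2). Hence $\theta_t$ commutes with the action of $\Gamma$.

For $x\in M=N\otimes A^I$, decompose $x=\sum_Fx_F$ as in Section 2, with $Q=N$. Then
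$$E_M\theta_t(x)=\sum_F(1-t)^{|F|}x_F .\tag{3}$$
Indeed, at one site, (2) shows that $E_M\theta_t$ multiplies each trace zero element of $A$ by $1-t$. This gives (3) on elementary tensors, and it extends by linearity and continuity. In particular, the *noise stability* of $x$ is
$$S_t(x):=\tau\big(x\,\theta_t(x)^*\big)=\sum_F(1-t)^{|F|}\|x_F\|_2^2 .$$

We record three consequences, for $x\in M$ and $0<t<1$:
$$\|\theta_t(x)-x\|_2^2=2\big(\|x\|_2^2-S_t(x)\big)\longrightarrow0\quad\text{as }t\to0,\tag{4}$$
$$\|\theta_t(x)-x\|_2^2\le2\,\|\theta_t(x)-E_M\theta_t(x)\|_2^2,\tag{5}$$
$$S_{1/2}(x)\ge S_t(x)^n\quad\text{if }\|x\|_2\le1,\ n\in\mathbb N\text{ and }(1-t)^n\le\tfrac12 .\tag{6}$$
The limit in (4) is dominated convergence. Inequality (5) follows from Pythagoras, since (3) gives $\|E_M\theta_t(x)\|_2^2\le S_t(x)$. For (6), use $2^{-|F|}\ge\big((1-t)^{|F|}\big)^n$ and Jensen's inequality for the weights $\|x_F\|_2^2$. These have total mass at most $1$, and any missing mass is placed at the value $0$.

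## 4. Proof of Theorem 2

### Step 1. Rigidity

We show that
$$\lim_{t\to0}\ \sup_{h\in H}\|\theta_t(w_h)-w_h\|_2=0.\tag{7}$$
Since $w$ and $\theta_t(w)$ are cocycles,
$$\pi_t(g)\xi=w_g\,\sigma_g(\xi)\,\theta_t(w_g)^*$$
defines a unitary representation of $\Gamma$ on $L^2(\widetilde M)$.

*Case (a).* For each $g\in\Gamma$, the quantity $\|\pi_t(g)1-1\|_2=\|\theta_t(w_g)-w_g\|_2$ tends to $0$ by (4). Relative property (T) makes the convergence uniform on $H$.

*Case (b).* There are a finite $K\subset H'$ and $C>0$ such that $\|f\|_{\ell^2}\le C\max_{k\in K}\|kf-f\|_{\ell^2}$ for all $f\in\ell^2(I)$. Let $h\in H$ and put $x=\theta_t(w_h)$. For $k\in K$, the relation $kh=hk$ gives $w_k\sigma_k(w_h)=w_h\sigma_h(w_k)$. Applying $\theta_t$, we get $\theta_t(w_k)\sigma_k(x)=x\,\sigma_h(\theta_t(w_k))$. Hence
$$\|w_k\sigma_k(x)-x\,\sigma_h(w_k)\|_2\le2\|\theta_t(w_k)-w_k\|_2 .$$
By (5) and Lemma 3(i), applied to $M\otimes B$ with $Q=M$,
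$$\|\theta_t(w_h)-w_h\|_2\le\sqrt2\,\|f_x\|_{\ell^2}\le2\sqrt2\,C\max_{k\in K}\|\theta_t(w_k)-w_k\|_2 .$$
The right side is independent of $h$ and tends to $0$ by (4).

### Step 2. A unitary intertwiner at time 1/2

Put $\theta=\theta_{1/2}$. Let $a$ be the element of minimal $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of
$$\pi_{1/2}(H)1=\{w_h\theta(w_h)^*:h\in H\}.$$
It lies in the unit ball of $\widetilde M$, and by uniqueness it is fixed by $\pi_{1/2}(H)$. That is, $a\in\operatorname{Int}(w,\theta(w))$. By (1) we have $aa^*\in\operatorname{Int}(w,w)$, so $aa^*\in M$ by Lemma 3(ii). Let $p\in M$ be the kernel projection of $aa^*$. Then $pa=0$.

Suppose $p\ne0$. We have $\|pw_h\|_2^2=\tau(p)$ and
$$\|\theta_t(pw_h)-pw_h\|_2\le\|\theta_t(p)-p\|_2+\|\theta_t(w_h)-w_h\|_2 .$$
By (4) and (7), there is $t\in(0,1)$ such that $S_t(pw_h)\ge\tau(p)/2$ for all $h\in H$. Choose $n$ with $(1-t)^n\le1/2$. Then (6) gives
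$$\tau\big(p\,w_h\theta(w_h)^*\,\theta(p)\big)=S_{1/2}(pw_h)\ge(\tau(p)/2)^n\qquad(h\in H).$$
This bound passes to the closed convex hull, so $\tau(pa\,\theta(p))>0$. That contradicts $pa=0$.

Thus $p=0$, and the partial isometry $v$ in the polar decomposition of $a$ satisfies $vv^*=1$. Since $\widetilde M$ is tracial, $v$ is unitary. Uniqueness of the polar decomposition, applied to $a=w_h\sigma_h(a)\theta(w_h)^*$, gives $v\in\operatorname{Int}(w,\theta(w))$.

### Step 3. One reflection

Let $\beta$ be the automorphism of $\widetilde M$ that fixes $N$, exchanges $P$ and $P'$, and replaces every label $s_i$ by $1-s_i$. It commutes with $\Gamma$. It also fixes $\theta(M)$ pointwise, because at each site it exchanges the two terms of
$$\theta(b\otimes1\otimes1)=1\otimes b\otimes1_{[0,1/2]}+b\otimes1\otimes1_{(1/2,1]}\qquad(b\in A).$$
Hence $\beta(v)\in\operatorname{Int}(\beta(w),\theta(w))$. By (1), the unitary $V=v\beta(v)^*$ satisfies
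$$w_h\sigma_h(V)=V\beta(w_h)\quad(h\in H),\qquad\text{where }\beta(w_h)\in N\otimes B.\tag{8}$$

### Step 4. Factoring $V$

It suffices to find a unitary $u$ in
$$\mathcal E=\{x\in M:\ V^*x\in N\otimes B\}.$$
Indeed, for such a $u$ and $h\in H$, (8) gives
$$u^*w_h\sigma_h(u)=(V^*u)^*\,\beta(w_h)\,\sigma_h(V^*u)\in M\cap(N\otimes B)=N .$$

Take one more copy $\widehat P$ of $P$ with the same action, and work in $\widetilde M\otimes\widehat P$. Let $\widehat V$ and $\widehat w_h$ be the images of $V$ and $w_h$ under the exchange of $P$ and $\widehat P$. This exchange fixes $\beta(w_h)$, so $\widehat V\in\operatorname{Int}(\widehat w,\beta(w))$. By (1), the unitary $W=V\widehat V^*$ lies in $\operatorname{Int}(w,\widehat w)$. Apply Lemma 3(ii) to $(M\otimes\widehat P)\otimes B$ with $Q=M\otimes\widehat P$. We obtain
$$W\in\mathcal U(M\otimes\widehat P),\qquad V^*W=\widehat V^*\in N\otimes B\otimes\widehat P.\tag{9}$$

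*The case needed for Theorem 1.* Suppose $\widehat P=L^\infty(X)$ with $X$ standard, and $N$ has separable predual. Then $W$ is a measurable map $X\to\mathcal U(M)$, and (9) says that $W(y)\in\mathcal E$ for almost every $y$. Take $u=W(y)$.

*The general case.* By (9), the slice $(\mathrm{id}\otimes\omega)(W)$ lies in $\mathcal E$ for every normal functional $\omega$ on $\widehat P$. The space $\mathcal E$ is a weakly closed right $N$-module, and $\mathcal E^*\mathcal E\subset M\cap(N\otimes B)=N$. So if $x\in\mathcal E$, then $|x|\in N$, and the polar part $\lim_{\varepsilon\to0}x(\varepsilon+|x|)^{-1}$ also lies in $\mathcal E$.

Choose a maximal family of nonzero partial isometries in $\mathcal E$ with pairwise orthogonal left supports and pairwise orthogonal right supports. Let $u\in\mathcal E$ be its sum, and put $e=1-uu^*$ and $q=1-u^*u\in N$. For $x\in\mathcal E$, we have $exq=xq-u(u^*x)q\in\mathcal E$. By maximality its polar part vanishes, so $e\mathcal Eq=0$.

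Since $\mathcal EN=\mathcal E$, it follows that $e\mathcal Ez=0$, where $z$ is the central support of $q$ in $N$. Applying this to all slices of $W$ gives $eWz=0$. Now $z$ is central in $M\otimes\widehat P$ and $W$ is unitary, so $ez=0$. Therefore
$$\tau(q)=\tau(qz)=\tau(z)-\tau(u^*uz)=\tau(z)-\tau(uu^*z)=\tau(ez)=0,$$
and $u$ is unitary.

### Step 5. Normalizers

Replace $w_g$ by $u^*w_g\sigma_g(u)$. The cocycle identity shows that $L=\{g:w_g\in N\}$ is a subgroup, and $H\subset L$ by Step 4. Suppose $g\in\Gamma$ satisfies $g^{-1}Hg\subset L$. Then
$$w_h\sigma_h(w_g)=w_{hg}=w_g\,\sigma_g(w_{g^{-1}hg})\qquad(h\in H),$$
where $w_h$ and $\sigma_g(w_{g^{-1}hg})$ are unitaries in $N$. Lemma 3(ii), applied to $N\otimes P$ with $Q=N$, gives $g\in L$.

So $L$ contains the normalizer of every subgroup between $H$ and $L$, and in particular the normalizer of $H$. If $H$ is w-normal, transfinite induction along the chain gives $L=\Gamma$. ∎

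## 5. Proof of Theorem 1

**The hypotheses.** Take $I=\Gamma/\Lambda$. The stabilizer of $g\Lambda$ in $H$ is $H\cap g\Lambda g^{-1}$. So the assumption on $H$ says exactly that all its orbits on $I$ are infinite. Condition (A) is condition (a).

That (B) implies (b) is standard, and we recall the argument. If $H'$ had almost invariant unit vectors $f_n\in\ell^2(I)$, a weak\* limit point of the densities $|f_n|^2$ would be an $H'$-invariant mean $m$ on $I$. In each $H'$-orbit, choose a point $i$ and a left invariant mean $m_i$ on its stabilizer in $H'$, which is amenable. View $m_i$ as a mean on $H'$, and set $m_{ki}=km_i$ for $k\in H'$. This is well defined, and $\varphi\mapsto m\big(j\mapsto m_j(\varphi)\big)$ is a left invariant mean on $H'$. That contradicts nonamenability.

Since $HH'$ normalizes $H$, these observations already show that Theorem 2 contains [Dr, Theorems 3.1 and 4.1].

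**Untwisting in a unitary group.** Realize $G$ as a $\|\cdot\|_2$-closed subgroup of $\mathcal U(N)$, with $N$ tracial. Replacing $N$ by the von Neumann algebra generated by $G$, we may assume that $N$ has separable predual. Let $\Gamma$ act trivially on $N$, and take $A=L^\infty(X_0)$. Then $M=L^\infty(X;N)$, with $\sigma_g(f)(x)=f(g^{-1}x)$, and $w_g(x)=c(g,g^{-1}x)$ is a cocycle in $\mathcal U(M)$.

Theorem 2 provides a subgroup $L$, a measurable map $u:X\to\mathcal U(N)$ and a homomorphism $d:L\to\mathcal U(N)$ such that
$$u(gx)^*\,c(g,x)\,u(x)=d(g)\qquad(g\in L,\ \text{a.e. }x).\tag{10}$$
Here $L$ contains $H$, contains $HH'$ in case (B), and equals $\Gamma$ if $H$ is w-normal.

**Returning to $G$.** By (10), for $h\in H$ and almost all $(x,y)$,
$$u(hx)u(hy)^*=c(h,x)\;u(x)u(y)^*\;c(h,y)^* .$$
Hence the $\|\cdot\|_2$-distance $\rho(x,y)$ from $u(x)u(y)^*$ to $G$ is a bounded $H$-invariant function on $X\times X$. It is almost everywhere constant by Lemma 3(ii), applied with $Q=\mathbb C$ and $D=L^\infty(X_0\times X_0)$.

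Since $1\in G$, we have $\rho(x,y)\le\|u(x)-u(y)\|_2$. By separability, for every $\varepsilon>0$ the right side is less than $\varepsilon$ on a set of positive measure. So the constant is $0$. As $G$ is closed, $u(x)u(y)^*\in G$ almost everywhere.

By Fubini's theorem, we can fix $y$ such that $\phi(x)=u(x)u(y)^*$ lies in $G$ for almost every $x$. Then (10) becomes
$$\phi(gx)^{-1}c(g,x)\phi(x)=u(y)\,d(g)\,u(y)^*\qquad(g\in L,\ \text{a.e. }x).$$
The left side lies in $G$, and the right side is a homomorphism in $g$ that does not depend on $x$. ∎
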